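\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{open}{Open Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Regularity of extremal solutions of singular $p$-Laplace equations through one-sided minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u^\star$ be the extremal solution of $-\Delta_pu=\lambda f(u)$ in a smooth bounded domain of $\R^n$. We prove that, for every dimension $n$ and every increasing superlinear $f$, the solution $u^\star$ is bounded once $p$ is close enough to $1$. No convexity is assumed on $f$ or on the domain. For general $f$ and $p$ near $1$, the known estimates stop at dimension $5$. We also reach the optimal range $n<p+4p/(p-1)$, for all $p>1$, for a class of nonlinearities that includes all increasing regularly varying functions of index larger than $p-1$. The proofs rest on finite downward perturbations of minimal solutions and on a Liouville theorem for an unstable free boundary problem.
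\end{abstract}

\section{Introduction}

This paper concerns the boundedness of extremal solutions of
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
-\Delta_p u&=&\lambda f(u)&\textrm{in }\Omega,\\
u&=&0&\textrm{on }\partial\Omega,
\end{array}
\right.
\end{equation}
mainly in the singular range $1<p<2$. Throughout, $\Omega\subset\R^n$ is a smooth bounded domain, $n\ge2$, $p'=p/(p-1)$, and $f$ is a positive increasing $C^1$ function on $[0,\infty)$ such that
\begin{equation}\label{super}
\lim_{t\to\infty}f(t)/t^{p-1}=\infty .
\end{equation}
By a theorem of Cabr\'e and Sanch\'on \cite{CS07}, there is $\lambda^\star\in(0,\infty)$ such that \eqref{P} has a minimal regular solution $u_\lambda\in C^1_0(\overline\Omega)$ for $0<\lambda<\lambda^\star$, and no regular solution for $\lambda>\lambda^\star$. The solutions $u_\lambda$ are semi-stable and increase with $\lambda$. Their limit as $\lambda\uparrow\lambda^\star$ is denoted by $u^\star$. If it is bounded, then it is a regular solution for $\lambda=\lambda^\star$.

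It is conjectured that $u^\star$ is bounded whenever
\begin{equation}\label{opt}
n<p+\frac{4p}{p-1}.
\end{equation}
This range is sharp for $f(t)=e^t$ \cite{GPP}, and the conjecture is true in a ball \cite{CCS}. The right hand side of \eqref{opt} tends to infinity as $p\downarrow1$.

\subsection{General nonlinearities}

Extending a method of Cabr\'e \cite{C10}, Castorina and Sanch\'on \cite{CaS} obtained $L^\infty$ estimates for semi-stable solutions with an arbitrary nonlinearity when $n\le p+2$. Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} reached the optimal range $n\le9$ for $p=2$. Cabr\'e, Miraglio, and Sanch\'on \cite{CMS} then proved interior estimates, and global ones in strictly convex domains, in the range \eqref{opt} for $p\ge2$, but only for $n<5p$ when $1<p<2$. The latter case is listed as open in \cite{CMS} and in the survey \cite{C26}.

Hence, for general $f$ and $p\le 6/5$, no dimension above $5$ is covered. Larger dimensions have been reached only under conditions on $f'$ or $f''$. For instance, Sanch\'on \cite{S} proved that $u^\star$ is bounded if $1<p<2$, $f$ is convex, and
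\begin{equation}\label{San}
n<p+\frac{2p}{p-1}\big(1+\sqrt{2-p}\,\big).
\end{equation}

Our main result shows that the critical dimension tends to infinity as $p\downarrow1$ for every nonlinearity, as \eqref{opt} predicts.

\begin{thm}\label{T1}
Let $f$ be any positive increasing $C^1$ function such that $f(t)\ge t^\varepsilon$ for some $\varepsilon>0$ and all large $t$. For every $n\ge2$ there exists $p_0=p_0(n,f)\in(1,1+\varepsilon]$ such that $u^\star\in L^\infty(\Omega)$ for all $1<p<p_0$ and all smooth bounded domains $\Omega\subset\R^n$.
\end{thm}

The growth assumption only says that \eqref{super} holds for some $p>1$. The theorem follows from a dichotomy that depends on $f$ alone. Let $t_j$ be the first point at which $f(t_j)=2^jf(0)$, and let $d_j:=t_{j+1}-t_j$. For an integer $m\ge1$, consider the condition
\begin{equation}\tag{$R_m$}
d_j\le m\,(t_j-t_{j-m})\qquad\textrm{for all large }j.
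\end{equation}
If $(R_m)$ fails for every $m$, then $f$ has arbitrarily large and steep rises, each followed by a much longer interval on which it only doubles.

\begin{thm}\label{T2}
Assume \eqref{super}. The following assertions hold:
\begin{enumerate}
\item[$(a)$] If $(R_m)$ holds and $p-1\le2^{-(m+1)(n+3)}$, then $u^\star\in L^\infty(\Omega)$.
\item[$(b)$] If $(R_m)$ fails for every $m$, then $u^\star\in L^\infty(\Omega)$ for all $n\ge2$ and all $p>1$.
\end{enumerate}
\end{thm}

Theorem \ref{T1} is an immediate consequence. Take $p_0=1+\min\{\varepsilon,2^{-(m+1)(n+3)}\}$ in case $(a)$, and $p_0=1+\varepsilon$ in case $(b)$.

The starting point is that $u_\lambda$ minimizes the energy among the functions lying below it. This fact is known \cite{CS07,C10}, and it was combined with a Poho\v zaev identity in \cite{CaS} to obtain an energy estimate. Here we use it in place of the second variation. Comparing $u_\lambda$ with its truncations gives a reverse inequality with constant $1/p'$, which is small when $p$ is near $1$. This proves part $(a)$. In case $(b)$ we blow up a truncated problem at its maximum. The limit equation resembles $-\Delta_pw=\chi_{\{w>0\}}$, which for $p=2$ is the unstable problem studied by Monneau and Weiss \cite{MW}. We exclude it, in the whole space and in a half-space, by combining minimality with one estimate coming from semi-stability.

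\begin{rem}
The proof of $(a)$ also gives $f(u^\star)\in L^1(\Omega)$ and $u^\star\in W^{1,p}_0(\Omega)$ in all dimensions if $p-1\le2^{-5(m+1)}$. Together with $(b)$, this answers Open Problem~2 of \cite{CaS} for each $f$ when $p$ is near $1$.
\end{rem}

\subsection{The optimal range}

Small finite perturbations see $f$ only up to a factor $1+o(1)$. This leads to the optimal range \eqref{opt} with no assumption on the derivatives of $f$ itself.

\begin{thm}\label{T3}
Let $p>1$ and assume \eqref{super}. Suppose that $f(t)/f_0(t)\to1$ as $t\to\infty$, where $f_0\in C^2$ and $f_0'>0$. Let $\tau_-$ and $\tau_+$ be the lower and upper limits of $f_0f_0''/(f_0')^2$ at infinity, and assume that $\tau_->\frac{p-2}{p-1}$ and $\tau_+<\infty$. Set
$$
\alpha:=\sqrt{1-(p-1)(1-\tau_-)},\qquad \beta:=\sqrt{1+(p-1)(\tau_+-1)_+}.
$$
Then $u^\star\in L^\infty(\Omega)$ whenever
\begin{equation}\label{ab}
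n<p+\frac{2p}{p-1}\,\frac{(1+\alpha)(1+\beta)}{\alpha+\beta}.
\end{equation}
In particular, $u^\star$ is bounded in the optimal range \eqref{opt} if $\tau_+\le1$ or $\tau_-=1$.
\end{thm}

The optimal range thus holds for every increasing $f$ with $f(t)=(1+o(1))e^t$. It also holds for every increasing regularly varying $f$ of index $\varrho>p-1$, since then one can choose $f_0$ with $\tau_\pm=1-1/\varrho$ \cite[Theorem 1.8.2]{BGT}.

Letting $\beta\to\infty$ in \eqref{ab} with $\tau_-=0$ gives \eqref{San}, so \eqref{ab} improves \eqref{San} for convex $f$ with $\tau_+<\infty$. For example, if $p=3/2$ and $0\le ff''/(f')^2\le2$, then \eqref{San} gives $n\le11$, while \eqref{ab} gives the optimal $n\le13$. The closest earlier results, all of which assume conditions on $f'$ or $f''$, are those of \cite{CS07,S,A1,A2,AM}. The function $\xi$ in our proof is of the type used in \cite{S,A1}.

We do not prove the full conjecture for $1<p<2$. The number $p_0$ depends on $f$, and the dimension allowed by Theorem \ref{T2}$(a)$ grows only like $\log\frac1{p-1}$.

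\begin{open}
Can $p_0$ in Theorem \ref{T1} be chosen independently of $f$?
\end{open}

\subsection{Outline of the paper}

Section \ref{S2} collects three properties of minimal solutions. In section \ref{S3} we prove Theorems \ref{T2}$(a)$ and \ref{T3}. Section \ref{S4} contains the Liouville theorem and the proof of Theorem \ref{T2}$(b)$.

\section{Properties of minimal solutions}\label{S2}

We use freely the comparison principle, the Harnack inequality for equations with bounded right hand side \cite{Tr}, the interior and boundary $C^{1,\vartheta}$ estimates \cite{DB,Lie}, and the strong maximum principle and Hopf lemma \cite{V}. Let $u=u_\lambda$ and $F(t):=\int_0^tf$, and set
$$
V(t):=|\{u>t\}|,\qquad \mu(t):=\int_{\{u>t\}}f(u)\,dx .
$$
Testing \eqref{P} with $\int_0^u\chi$, for a bounded Borel function $\chi$, gives
\begin{equation}\label{id}
\int_\Omega|\nabla u|^p\chi(u)\,dx=\lambda\int_\Omega f(u)\int_0^u\chi(s)\,ds\,dx=\lambda\int_0^\infty\mu\chi\,ds .
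\end{equation}

The first lemma is taken from \cite{CS07}. We recall its short proof.

\begin{lem}\label{Lmin}
Let $J(v):=\int_\Omega\big(\frac1p|\nabla v|^p-\lambda F(v)\big)dx$. Then $J(u)\le J(v)$ for every $v\in W^{1,p}_0(\Omega)$ with $0\le v\le u$.
\end{lem}

\begin{proof}
Replace $f(s)$ by $\tilde f(x,s):=f(\min\{s_+,u(x)\})$. The resulting functional is coercive and agrees with $J$ on $\{0\le v\le u\}$. Any minimizer $v$ solves $-\Delta_pv=\lambda\tilde f(x,v)$. Since $0<\tilde f\le f(u)$, comparison gives $0\le v\le u$. Hence $v$ is a regular solution of \eqref{P}, and $v=u$ because $u$ is minimal.
\end{proof}

The second lemma reduces boundedness to the smallness of a single superlevel set.

\begin{lem}\label{Lone}
There is $c_0=c_0(n,p)>0$ with the following property. If $0\le t<t'$ and
$$
\lambda f(t')\,V(t)^{p/n}\le c_0\,(t'-t)^{p-1},
$$
then $u\le t'$ in $\Omega$.
\end{lem}

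\begin{proof}
The minimal solution is the increasing limit of the functions defined by $u^0=0$, $-\Delta_pu^{i+1}=\lambda f(u^i)$ in $\Omega$, and $u^{i+1}=0$ on $\partial\Omega$. Suppose that $u^i\le t'$. Then $-\Delta_pu^{i+1}\le\lambda f(t')$, and $u^{i+1}\le u\le t$ outside $\{u>t\}$. Talenti's estimate \cite{Ta} in $\{u>t\}$ gives
$$
u^{i+1}\le t+C(n,p)\big(\lambda f(t')V(t)^{p/n}\big)^{1/(p-1)} .
$$
This is at most $t'$ if $c_0$ is small. We conclude by induction.
\end{proof}

The third lemma is the only place where semi-stability is used. It is a form of the estimate for $\Delta_{p+1}u$ in \cite{CMS}.

\begin{lem}\label{Lst}
If $B_{2\rho}\subset\Omega$, then
$$
\lambda\int_{B_\rho}f(u)|\nabla u|\,dx\le\frac{C(n,p)}{\rho}\int_{B_{2\rho}}|\nabla u|^p\,dx .
$$
\end{lem}

\begin{proof}
On $\{\nabla u\ne0\}$ the function $u$ is $C^2$. Let $\nu=\nabla u/|\nabla u|$. The geometric form of semi-stability due to Farina, Sciunzi, and Valdinoci \cite{FSV} bounds the second fundamental form of the level sets. In particular,
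\begin{equation}\label{SZ}
\int_{\{\nabla u\ne0\}}|\nabla u|^p({\rm div}\,\nu)^2\eta^2\,dx\le C\int_\Omega|\nabla u|^p|\nabla\eta|^2\,dx
\end{equation}
for all $\eta\in C^1_c(\Omega)$. By the equation, on $\{\nabla u\neq0\}$ we have
$$
{\rm div}\,(|\nabla u|^p\nu)=-p'\lambda f(u)|\nabla u|-\frac1{p-1}|\nabla u|^p\,{\rm div}\,\nu .
$$
Since $|\nabla u|^{p-2}|D^2u|^2$ is locally integrable \cite{DS}, so is $|\nabla u|^{p-1}|D^2u|$. Inserting a cut-off function of $|\nabla u|/\delta$ and letting $\delta\to0$, we see that the identity holds in distributions in $\Omega$, with right hand side zero on $\{\nabla u=0\}$. Test it with $\eta^2$, where $\eta$ is a cut-off between $B_\rho$ and $B_{2\rho}$, and use the Cauchy--Schwarz inequality and \eqref{SZ}.
\end{proof}

\section{Downward perturbations. Proof of Theorems \ref{T2}$(a)$ and \ref{T3}}\label{S3}

In this section $u=u_\lambda$, and all constants are independent of $\lambda\in(0,\lambda^\star)$.

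\subsection{Truncations}

Apply Lemma \ref{Lmin} to $v=\min\{u,t\}$. By \eqref{id}, the result is $\frac1p\int_t^\infty\mu\,ds\le\int_t^\infty fV\,ds$. Equivalently,
\begin{equation}\label{rev}
\int_t^\infty\big(\mu(s)-f(s)V(s)\big)\,ds\le\frac1{p'}\int_t^\infty\mu(s)\,ds\qquad\textrm{for all }t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}$(a)$]
Let the inequality in $(R_m)$ hold for $j\ge j_*$. Set
$$
e_j:=\int_{t_j}^\infty\mu\,ds,\qquad a_j:=\sum_{k\ge j}d_k\,\mu(t_k).
$$
Both are finite because $u$ is bounded, and $e_j\le a_j$.

For $s\in[t_i,t_{i+1}]$ we have
$$
\mu(s)-f(s)V(s)=\int_{\{u>s\}}\big(f(u)-f(s)\big)\,dx\ge\tfrac12\mu(t_{i+2}).
$$
Hence \eqref{rev} yields
\begin{equation}\label{rev2}
\sum_{i\ge j}d_i\,\mu(t_{i+2})\le\frac2{p'}\,e_j .
\end{equation}
For $k>j_*$, applying $(R_m)$ to $d_k$ and to $d_{k-1}$ gives
$$
d_k\le m(m+1)\sum_{i=k-m-1}^{k-2}d_i .
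$$
For the indices in this sum we have $\mu(t_k)\le\mu(t_{i+2})$, and each $i$ occurs for at most $m$ values of $k$. Therefore, by \eqref{rev2},
\begin{equation}\label{dec}
a_{j+m+1}\le\theta\,e_j\quad\textrm{for }j\ge j_*,\qquad\textrm{where }\theta:=\frac{2m^2(m+1)}{p'} .
\end{equation}
Since $2m^2(m+1)\le4^{m+1}$, the assumption on $p$ gives
$$
\theta\le2^{-(m+1)(n+1)}\qquad\textrm{and}\qquad(2m+3)\,\theta\le\tfrac12 .
$$

Next we obtain a first bound independent of $\lambda$. There exists $j_1\ge j_*+m+1$ such that
$$
d_{j_1}\ge\tfrac12\max\{d_{j_1-1},\dots,d_{j_1-m-1}\}.
$$
Indeed, otherwise $d_j$ would decay geometrically, whereas $\sum_jd_j=\infty$. Let $j_0=j_1-m-1$. We have $t_{j_1}-t_{j_0}\le(2m+2)d_{j_1}$ and $\mu(t_{j_0})\le f(t_{j_1})|\Omega|+\mu(t_{j_1})$. Thus
$$
e_{j_0}\le(t_{j_1}-t_{j_0})\,\mu(t_{j_0})+a_{j_1}\le C+(2m+3)\,a_{j_1}\le C+\tfrac12e_{j_0}.
$$
So $e_{j_0}\le C$ and $\mu(t_{j_1})\le C$. By \eqref{id}, this already bounds $\|f(u)\|_{L^1}$ and $\|\nabla u\|_{L^p}$. Iterating \eqref{dec}, we get
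$$
d_j\,2^jf(0)\,V(t_j)\le a_j\le C\,2^{-(n+1)j}\qquad\textrm{for all }j\ge j_1 .
$$

Since $\sum_jd_j=\infty$, there are infinitely many $j$ with $d_j\ge2^{-j}$. For these $j$ we have $V(t_j)\le C2^{-(n+1)j}$, and hence
$$
\lambda f(t_{j+1})\,V(t_j)^{p/n}\,d_j^{1-p}\le C\,2^{j}\,2^{-(n+1)pj/n}\,2^{(p-1)j}=C\,2^{-pj/n}.
$$
Fix such a $j$ for which the last quantity is below $c_0$. Lemma \ref{Lone} gives $u_\lambda\le t_{j+1}$ for all $\lambda<\lambda^\star$.
\end{proof}

\subsection{Small perturbations}

Let $\varphi\in C^1([0,\infty))$ satisfy $0\le\varphi(t)\le t$ and $|\varphi'|\le1/2$. Apply Lemma \ref{Lmin} to $v=u-\varphi(u)$, and use \eqref{id} with $\chi=\varphi'$ and with $\chi=B_\varphi'$, where
$$
B_\varphi(t):=\frac1p\int_0^t\big((1-\varphi')^p-1+p\varphi'\big)\,ds .
$$
We obtain
\begin{equation}\label{AB}
\int_\Omega f(u)\big(A_\varphi(u)-B_\varphi(u)\big)\,dx\le0,
\end{equation}
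where
$$
A_\varphi(t):=\int_0^{\varphi(t)}\Big(1-\frac{f(t-r)}{f(t)}\Big)\,dr\ge0 .
$$
We will sum \eqref{AB} over infinitely many localized perturbations.

\begin{proof}[Proof of Theorem {\rm\ref{T3}}]
Let $\ell:=f_0/f_0'$, so that $\ell'=1-f_0f_0''/(f_0')^2$. Since $\ell>0$, we have $\tau_-\le1$. Choose $a>1-\tau_-$, $b>(\tau_+-1)_+$, and $\kappa$ with $a<\kappa<1/(p-1)$ and $(p-1)\kappa\ge3/4$. Set
$$
\alpha_1:=\sqrt{1-a/\kappa},\qquad\beta_1:=\sqrt{1+b/\kappa},\qquad q:=2\kappa\,\frac{(1+\alpha_1)(1+\beta_1)}{\alpha_1+\beta_1}.
$$
By \eqref{ab}, we can make these choices so that $\omega:=1+q-n/p>0$. Fix $T\ge1$ such that $f_0>0$ and $-b\le\ell'\le a$ on $[T,\infty)$. Then $\ell(t)\le Ct$ there.

\emph{Step 1. An auxiliary function.} Define $\xi$ and $\Psi$ on $[T,\infty)$ by
$$
\frac{\xi'}{\xi}=\frac{\kappa(1+y)}{\ell},\quad\xi(T)=1,\qquad\Psi:=\frac{\xi^2}{\ell},\qquad\textrm{where }y:=\sqrt{1-\ell'/\kappa}.
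$$
A direct computation gives $(\xi')^2=\kappa\Psi'$. In particular $\Psi$ is increasing. Since $\alpha_1\le y\le\beta_1$, we have $(\alpha_1+\beta_1)y\ge y^2+\alpha_1\beta_1$. Thus
$$
\frac{\Psi'}{\Psi}=\frac{2\kappa(1+y)-\ell'}{\ell}\ge\frac q\ell-\sigma\frac{\ell'}{\ell},\qquad\textrm{where }\sigma:=1+\frac2{\alpha_1+\beta_1}.
$$
Integrating,
\begin{equation}\label{Psi}
\Psi\ge c\,f_0^{\,q}\,\ell^{-\sigma}.
\end{equation}
We also have $\Psi'/\Psi\ge\kappa/\ell$, so $\Psi\to\infty$. Finally, $\sigma\le3$ and $q\ge\kappa(1+\sigma)$, whence $\sigma\le(p-1)q$.

\emph{Step 2. Localization.} Take $0\le\zeta\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\zeta(\cdot-i)^2\equiv1$. Let $Y$ be a large number, and set
$$
\xi_i:=\xi\,\zeta(Y^{-1}\log f_0-i)
$$
for all integers $i\ge i_0$. Here $i_0$ is such that the supports lie in $(T,\infty)$. For large $t$ we have $\sum_i\xi_i^2=\xi^2$ and
$$
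\sum_i(\xi_i')^2\le(\xi')^2+\frac{C\xi^2}{Y^2\ell^2}\le\Big(1+\frac C{Y^2}\Big)\kappa\Psi' .
$$
As $(p-1)\kappa<1$, we can fix $Y$ and $\eta>0$ such that
\begin{equation}\label{IMS}
(p-1)\sum_i\int_0^t(\xi_i')^2\,ds\le(1-3\eta)\Psi(t)+C\qquad\textrm{for }t\ge T .
\end{equation}

The functions $\log\ell$ and $\log\xi$ are Lipschitz in the variable $\log f_0$. Hence $\ell$ and $\xi$ vary by bounded factors on the support of each $\xi_i$. Pick a point $s_i$ in this support. For a small $\varepsilon>0$, set
$$
\varepsilon_i:=\varepsilon\,\ell(s_i)/\xi(s_i),\qquad\varphi_i:=\varepsilon_i\xi_i .
$$
Then $\varphi_i\le C\varepsilon\ell\le t/2$ and $|\varphi_i'|\le C\varepsilon$, uniformly in $i$. In particular,
$$
2B_{\varphi_i}(t)\le(1+C\varepsilon)(p-1)\,\varepsilon_i^2\int_0^t(\xi_i')^2\,ds .
$$
For large $t$ and $0\le r\le C\varepsilon\ell(t)$ we have
$$
\frac{f_0(t-r)}{f_0(t)}=\exp\Big(-\int_{t-r}^t\frac{ds}{\ell}\Big)\le1-(1-C\varepsilon)\frac r{\ell(t)} .
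$$
The same bound holds for $f$ up to an additive error $\delta(t)$ that tends to $0$ as $t\to\infty$. Therefore
$$
2A_{\varphi_i}(t)\ge(1-C\varepsilon)\,\varepsilon_i^2\,\frac{\xi_i^2}{\ell}-2\delta(t)\,\varepsilon_i\xi_i .
$$
At each $t$ at most two of the $\xi_i$ are nonzero, and $\xi_i/\varepsilon_i\le C\Psi/\varepsilon$. Fix $\varepsilon$ small. By \eqref{IMS}, there is $T_1$ such that
$$
\sum_i2\varepsilon_i^{-2}\big(A_{\varphi_i}-B_{\varphi_i}\big)\ge\eta\Psi\qquad\textrm{on }[T_1,\infty).
$$
On $[0,T_1]$ the sum is bounded below. Now multiply \eqref{AB} for $\varphi_i$ by $2\varepsilon_i^{-2}$ and add. Only finitely many terms are nonzero, since $u$ is bounded. We obtain
$$
\int_{\{u>T_1\}}f(u)\Psi(u)\,dx\le C .
$$

\emph{Step 3. Conclusion.} By Step 2 and \eqref{Psi}, $V(t)\le Cf_0(t)^{-1-q}\ell(t)^\sigma$ for $t\ge T_1$. Let $t':=t+\ell(t)/(2b)$. Then $\ell\ge\ell(t)/2$ on $[t,t']$, so $f(t')\le Cf_0(t)$. Hence
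$$
\lambda f(t')V(t)^{p/n}(t'-t)^{1-p}\le C\,Z(t)^{p/n},\qquad\textrm{where }Z:=f_0^{-\omega}\,\ell^{\,\sigma-n/p'} .
$$
Where $\ell\ge1$, we use $\sigma-n/p'\le(p-1)\omega$ to get $Z\le(\ell^{p-1}/f_0)^\omega$. This tends to $0$ by \eqref{super}. Where $f_0^{-\omega p'/(2n)}\le\ell<1$, we have $Z\le f_0^{-\omega/2}$. One of these two cases occurs for arbitrarily large $t$, because $\int^\infty\ell\,d(\log f_0)=\int^\infty dt=\infty$. Thus $\liminf_{t\to\infty}Z(t)=0$, and Lemma \ref{Lone} bounds $u_\lambda$ independently of $\lambda$.
\end{proof}

\section{Nonlinearities with large jumps. Proof of Theorem \ref{T2}$(b)$}\label{S4}

\subsection{A Liouville theorem}

\begin{proposition}\label{Liou}
Let $p>1$, and let $D$ be either $\R^n$ or $\{y_n>0\}$. There is no function $w\in C^1(\overline D)$ with all the following properties.
\begin{enumerate}
\item[(i)] $w\le1$, with equality at some point of $D$.
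\item[(ii)] $-\Delta_pw=\gamma$ in $D$, where $0\le\gamma\le3$, $\gamma=0$ on $\{w<0\}$, and $\gamma\ge1$ on $\{w>0\}$.
\item[(iii)] If $U$ is the intersection of $D$ with a ball and $0\le\phi\in W^{1,p}_0(U)$, then
$$
\int_U|\nabla w|^p\le\int_U|\nabla(w-\phi)|^p+3p\int_Uw_+ .
$$
\item[(iv)] $\int_{B_\rho(y)}|\nabla w_+|\le C\rho^{-1}\int_{B_{2\rho}(y)}|\nabla w|^p$ whenever $B_{2\rho}(y)\subset D$.
\item[(v)] If $D$ is a half-space, then there is $L\ge0$ such that $w\ge-L$ in $D$ and $w=-L$ on $\partial D$. Moreover, for $0\le\zeta\in C^1_c(\R^n)$,
$$
\int_{\partial D}|\nabla w|^p\zeta\le C\int_D\big(|\nabla w|^p+w_+\big)|\nabla\zeta| .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $w$ exists. By (i) and (ii), it is not constant. If $D=\R^n$, we place the origin so that $w(0)=1$. Set
$$
D_R:=D\cap B_R(0),\qquad E(R):=\int_{D_R}|\nabla w|^p .
$$
We will show that $E$ grows almost like $R^n$, and also that it grows more slowly.

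\emph{Step 1. The gradient is bounded.} In the half-space case $w$ is bounded, so it is bounded in $C^{1,\vartheta}(\overline D)$.

Let $D=\R^n$. The Harnack inequality for $1-w$ and the gradient estimate give $|\nabla w|\le C$ on $\{w\ge0\}$. Now let $w(y)<0$, let $d$ be the distance from $y$ to $\{w\ge0\}$, and let $y_0$ be a nearest point. The function $-w$ is positive and $p$-harmonic in $B_d(y)$, so it is comparable to $|w(y)|$ in $B_{d/2}(y)$. Comparison with a radial $p$-harmonic function in $B_d(y)\setminus B_{d/2}(y)$ gives $|w(y)|/d\le C|\nabla w(y_0)|\le C$. Hence $|\nabla w(y)|\le C|w(y)|/d\le C$.

In both cases, testing (ii) with cut-off functions now gives
\begin{equation}\label{mass}
|\{w>0\}\cap B_\rho(y)\cap D|\le\int_{B_\rho(y)\cap D}\gamma\le C\rho^{n-1}
\end{equation}
for all balls. In the half-space case it follows that $L>0$. Otherwise the strong maximum principle would give $w>0$ in all of $D$.

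\emph{Step 2. The positive part is negligible.} We claim that
\begin{equation}\label{small}
\int_{D_R}w_+=o\big(E(4R)\big)\qquad\textrm{as }R\to\infty .
\end{equation}
By \eqref{mass}, there is $\rho_0$ such that $w_+$ vanishes on at least half of each ball of radius $\rho_0$ contained in $D$. We apply the Poincar\'e inequality on these balls, cover, and use (iv). This gives
\begin{equation}\label{poin}
\int_{B_\rho(y)}w_+\le\frac C\rho\int_{B_{4\rho}(y)}|\nabla w|^p\qquad\textrm{if }\rho\ge\rho_0\textrm{ and }B_{4\rho}(y)\subset D,
\end{equation}
which proves \eqref{small} when $D=\R^n$.

In the half-space case, fix $K\ge\rho_0$ and let $R$ be large compared with $K$. Covering with balls of radius $K$ and using \eqref{poin}, we obtain
\begin{equation}\label{far}
\int_{D_R\cap\{y_n\ge5K\}}w_+\le\frac CK\,E(2R).
\end{equation}
On the strip $\Sigma:=\{0<y_n<5K\}$ we have $w_+\le L^{-p}(w+L)^p$. The Poincar\'e inequality on vertical segments, together with \eqref{far}, therefore gives
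\begin{equation}\label{crude}
\int_{D_{2R}}w_+\le C_KE(4R).
\end{equation}

Next, there is $c_K>0$ such that, if $w$ is positive somewhere in $B_1'(y')\times(0,5K)$, then $|\nabla w|\ge c_K$ on $B_1'(y')\times\{0\}$. Here $B_1'$ denotes a unit ball of $\R^{n-1}$. Indeed, otherwise horizontal translates of $w+L$ would converge in $C^1_{\rm loc}(\overline D)$ to a nonnegative, nontrivial $p$-superharmonic function that vanishes on $\partial D$ and has a critical point there. This contradicts the Hopf lemma. Consequently, by (v) and \eqref{crude},
$$
\int_{D_R\cap\Sigma}w_+\le C_K\int_{\partial D\cap B_{R+2}}|\nabla w|^p\le\frac{C_K}R\,E(4R).
$$
We add \eqref{far}, and let $R\to\infty$ and then $K\to\infty$. This proves \eqref{small}.

\emph{Step 3. Lower bound for the energy.} Let $h$ be the $p$-harmonic function in $D_R$ with $h-w\in W^{1,p}_0(D_R)$. Then $h\le w$ and $\int_{D_R}|\nabla h|^p\le E(R)$. Write $\mathcal V(z):=|z|^{(p-2)/2}z$. We use the elementary inequality
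$$
|z|^p-|z_0|^p-p|z_0|^{p-2}z_0\cdot(z-z_0)\ge c\,|\mathcal V(z)-\mathcal V(z_0)|^2,
$$
the equation for $h$, and (iii) with $\phi=w-h$. They give
\begin{equation}\label{repl}
\int_{D_R}|\mathcal V(\nabla w)-\mathcal V(\nabla h)|^2\le C\int_{D_R}w_+ .
\end{equation}
The gradient estimate for $p$-harmonic functions gives $|\nabla h|^p\le CR^{-n}E(R)$ in $D_{R/2}$. In the half-space case we apply it to the odd reflection of $h+L$. By \eqref{small} and \eqref{repl},
$$
E(\rho)\le\big(C(\rho/R)^n+o(1)\big)E(4R)\qquad\textrm{for }\rho\le R/2 .
$$
Hence for each $\delta>0$ there is $\Lambda>1$ such that $E(\Lambda\rho)\ge\Lambda^{n-\delta}E(\rho)$ for all large $\rho$. Since $w$ is not constant, it follows that
\begin{equation}\label{lower}
\limsup_{R\to\infty}R^{\delta-n}E(R)=\infty\qquad\textrm{for every }\delta>0 .
\end{equation}

\emph{Step 4. Upper bound for the energy.} In the half-space case, test (ii) with $(w+L)\zeta$, where $\zeta$ is a cut-off between $B_R$ and $B_{2R}$. Since $w$ and $\nabla w$ are bounded, \eqref{mass} gives $E(R)\le CR^{n-1}$. This contradicts \eqref{lower}.

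Let $D=\R^n$. By \eqref{mass}, the right hand side of \eqref{repl} is at most $CR^{n-1}$. We use
$$
|z-z_0|^p\le C\,|\mathcal V(z)-\mathcal V(z_0)|\,(|z|+|z_0|)^{p/2},
$$
the bound $E(R)\le CR^n$, and the Poincar\'e inequality, and find
$$
\int_{B_R}|\nabla(w-h)|^p\le CR^{n-1/2},\qquad\int_{B_R}(w-h)^p\le CR^{n+p-1/2}.
$$
Let $\sigma:=1/(2n+2p)$ and $\rho:=R^{1-\sigma}$. Since $1-w\le C\rho$ in $B_\rho$, we have
$$
\inf_{B_\rho}(1-h)\le C\rho+C\big(\rho^{-n}R^{n+p-1/2}\big)^{1/p}\le CR^{1-\sigma}.
$$
The function $1-h$ is nonnegative and $p$-harmonic in $B_R$. By the Harnack inequality, $1-h\le CR^{1-\sigma}$ in $B_{R/2}$ for large $R$, and thus $|\nabla h|\le CR^{-\sigma}$ in $B_{R/4}$. Therefore
$$
E(R/4)\le CR^{n-p\sigma}+CR^{n-1/2},
$$
which again contradicts \eqref{lower}.
\end{proof}

\subsection{The blow-up argument}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}$(b)$]
Suppose that $u^\star$ is unbounded. Since $(R_k)$ fails for every $k$, we can choose $j=j(k)\ge2k$ with
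\begin{equation}\label{jump}
d_j>k\,(t_j-t_{j-k}).
\end{equation}
Let $T_k:=t_j$, so that $T_k\to\infty$. Choose $\lambda_k\in(\lambda^\star/2,\lambda^\star)$ such that $M_k:=\max u_{\lambda_k}>t_{j+1}$.

\emph{Step 1. Truncation and rescaling.} Let $\Theta_k\in C^1$ satisfy $\Theta_k'>0$ and $\Theta_k(z)\le z$. We require $\Theta_k(z)=z$ both for $z\le2f(T_k)$ and for all large $z$, and also $\Theta_k(f(M_k))\le3f(T_k)$. The function $f_k:=\Theta_k\circ f$ satisfies our standing assumptions, and $f_k\le f$. Each $u_\lambda$ is a supersolution of the problem with nonlinearity $\lambda f_k$, so the extremal parameter of $f_k$ is at least $\lambda^\star$. Let $v_k\le u_{\lambda_k}$ be the minimal solution with nonlinearity $\lambda_kf_k$.

If $v_k\le t_{j+1}$ in $\Omega$, then $v_k$ would solve \eqref{P}, contrary to the minimality of $u_{\lambda_k}$. Thus
$$
S_k:=\max v_k-T_k>d_j .
$$
Let $x_k$ be a maximum point of $v_k$, and define
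$$
r_k^p:=\frac{S_k^{p-1}}{\lambda_kf(T_k)},\qquad w_k(y):=\frac{v_k(x_k+r_ky)-T_k}{S_k},\qquad L_k:=\frac{T_k}{S_k}.
$$
In $\Omega_k:=(\Omega-x_k)/r_k$ we have $-L_k\le w_k\le1=w_k(0)$ and
$$
-\Delta_pw_k=g_k(w_k),\qquad\textrm{where }g_k(s):=\frac{f_k(T_k+S_ks)}{f(T_k)} .
$$
Moreover $w_k=-L_k$ on $\partial\Omega_k$. By construction and \eqref{jump}, for $s\in[-L_k,1]$,
\begin{equation}\label{gk}
0<g_k(s)\le3,\qquad g_k(s)\ge1\ \textrm{ if }s\ge0,\qquad g_k(s)\le2^{-k}\ \textrm{ if }s\le-1/k .
\end{equation}

\emph{Step 2. Compactness.} Since $-\Delta_pv_k\le3\lambda_kf(T_k)$, we have $S_k^{p-1}\le C\lambda_kf(T_k)$, that is, $r_k\le C$. So the domains $\Omega_k$ are uniformly smooth at unit scale. The functions
$$
z_k:=\frac{w_k+L_k}{1+L_k}
$$
take values in $[0,1]$, vanish on $\partial\Omega_k$, and satisfy $0\le-\Delta_pz_k\le3(1+L_k)^{1-p}$. They are therefore bounded in $C^{1,\vartheta}$ up to the boundary. As $z_k(0)=1$, we get $\delta_k:={\rm dist}(0,\partial\Omega_k)\ge c>0$.

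The Harnack inequality gives $1-w_k\le C\rho^{p'}$ in $B_\rho$ for $\rho\le\delta_k/2$. In particular, $u_{\lambda_k}\ge v_k\ge T_k$ in $B_{cr_k}(x_k)$, for a smaller $c$. Test \eqref{P} with $\zeta^p/u_{\lambda_k}^{p-1}$, where $\zeta$ is a cut-off supported in this ball. By Young's inequality,
$$
\lambda_k\inf_{t\ge T_k}\frac{f(t)}{t^{p-1}}\le Cr_k^{-p}.
$$
Hence $r_k\to0$, by \eqref{super}.

We pass to a subsequence. If $\delta_k\to\infty$, then $w_k\to w$ in $C^1_{\rm loc}(\R^n)$, and we set $D=\R^n$. Otherwise, after rigid motions, $\Omega_k$ converges to $D=\{y_n>0\}$. In this case $L_k$ is bounded. If it were not, $z_k$ would converge to a $p$-harmonic function in $D$ that vanishes on $\partial D$ and attains its maximum $1$ inside. Thus we may assume that $L_k\to L$ and that $w_k\to w$ locally in $C^1$, up to the boundary.

\emph{Step 3. The limit satisfies {\rm(i)--(v)}.} Property (i) is clear. Property (ii) follows from \eqref{gk}, with $\gamma$ a weak-$*$ limit of $g_k(w_k)$. Let $G_k(s):=\int_0^sg_k$.

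For (iii), take $0\le\phi\in C_c^\infty(U)$. Apply Lemma \ref{Lmin} to $v_k$, with the competitor that corresponds to $\tilde w_k:=\max\{w_k-\phi,-L_k\}$. By \eqref{gk},
\begin{align*}
\int_{{\rm supp}\,\phi}\big(|\nabla w_k|^p-|\nabla(w_k-\phi)|^p\big)
&\le p\int_{{\rm supp}\,\phi}\big(G_k(w_k)-G_k(\tilde w_k)\big)\\
&\le p\int_{{\rm supp}\,\phi}\Big(3(w_k)_++\frac3k+2^{-k}\phi\Big).
\end{align*}
Letting $k\to\infty$ gives (iii) for smooth $\phi$, and the general case follows by density.

The inequality of Lemma \ref{Lst} is invariant under our rescaling, and $|\nabla(w_k)_+|\le g_k(w_k)|\nabla w_k|$. Hence (iv) follows by lower semicontinuity.

It remains to prove the inequality in (v). The vector field
$$
X_k:=|\nabla w_k|^{p-2}\,\partial_nw_k\,\nabla w_k-\Big(\frac1p|\nabla w_k|^p-G_k(w_k)\Big)e_n
$$
is divergence free in $\Omega_k$. This is a direct computation where $\nabla w_k\neq0$, and the critical set is handled as in Lemma \ref{Lst}. Along a subsequence, $G_k(w_k)$ converges locally uniformly to a continuous function $\Gamma$, and $0\le\Gamma\le3w_+$ by \eqref{gk}. In particular $\Gamma=0$ on $\partial D$. So $X_k$ converges to a divergence free field $X\in C(\overline D)$ with
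$$
|X|\le C\big(|\nabla w|^p+w_+\big)\quad\textrm{in }D,\qquad X\cdot e_n=\frac1{p'}|\nabla w|^p\quad\textrm{on }\partial D .
$$
The divergence theorem applied to $\zeta X$ gives (v).

The existence of $w$ contradicts Proposition \ref{Liou}. Therefore $u^\star$ is bounded.
\end{proof}

\end{document}
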